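\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\title{The Value of a Switching Budget\\ in Online Linear Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the minimax regret of online linear optimization against an
adaptive adversary when the player may change her action fewer than $K$
times in $T$ rounds. For every decision set and every centrally symmetric
set of gain vectors, the regret is within universal factors of $T/K$ times
the $K$-round sequential Rademacher complexity. Its leading constant as
$K\to\infty$ is also identified, and is attained by mini-batching. In one
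dimension the regret per round over a long horizon is
$\sqrt{2/\pi}\,(K+\frac49\log K+O(1))^{-1/2}$, which closes the gap between
the bounds of Chen, Yu, Lawrence and Karbasi. The logarithmic term is gained
by switching at skewed hitting times. If the gains lie in an asymmetric
interval, mini-batching can be worse than the optimum by an arbitrarily
large factor.
\end{abstract}

\section{Introduction}
Online linear optimization is a repeated game specified by two nonempty
compact convex sets $D,G\subset\mathbb{R}^d$. In round $t=1,\dots,T$ the
player chooses $x_t\in D$. The adversary sees $x_t$ and chooses a gain vector
$g_t\in G$. The regret is
\[
\varphi\Big(\sum_{t=1}^T g_t\Big)-\sum_{t=1}^T\langle x_t,g_t\rangle,
\qquad \varphi(w):=\max_{x\in D}\langle x,w\rangle .
\]
A switch is a time $t<T$ with $x_{t+1}\ne x_t$. For $1\le K\le T$, let
$R(T,K)$ be the infimum of the worst-case regret over the strategies that
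always make fewer than $K$ switches. The game has perfect information, so
only deterministic strategies need to be considered. Our purpose is to
determine $R(T,K)$.

The simplest way to respect the budget is mini-batching: the rounds are cut in
advance into $K$ blocks of nearly equal length, and one action is used in each
block. This gives up the freedom to choose the switching times in response to
the data. The question is how much that freedom is worth.

Chen, Yu, Lawrence and Karbasi~\cite{CYLK} analysed this game for Euclidean
balls and for cubes. If $D=G$ is the Euclidean unit ball and $d\ge2$, they
proved $T/\sqrt K\le R(T,K)\le\lceil T/K\rceil\sqrt K$ by an orthogonality
argument which is specific to that geometry. For $D=G=[-1,1]$ they obtained
\begin{equation}\label{old}
\frac{T}{\sqrt{2K}}\le R(T,K)\le
\Big\lceil\frac TK\Big\rceil\sqrt{\frac{2(K+1)}{\pi}} .
\end{equation}
Their lower bound is sharp for $K=2$, and they showed that equal blocks are
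not optimal for $K=3$. They also described $\lim_{T\to\infty}R(T,K)/T$ by a
nonlinear recursion, that of the fugal game, which they bounded but did not
solve for general $K$. For large $K$ this leaves the leading constant between
$1/\sqrt2$ and $\sqrt{2/\pi}$.

We answer the question for every $D$ and every $G$ with $G=-G$. Let
$r_1,r_2,\dots$ be independent fair signs, and let
\[
\rho_m:=\max_{\theta}\ \E\Big[\varphi\Big(\sum_{j=1}^m r_j\theta_j\Big)\Big],
\qquad \theta_j=\theta_j(r_1,\dots,r_{j-1})\in G,
\]
be the sequential Rademacher complexity of Rakhlin, Sridharan and
Tewari~\cite{RST}. Our first result is that, in every dimension,
\begin{equation}\label{universal}
\frac16\,\frac TK\,\rho_K\ \le\ R(T,K)\ \le\ 4\,\frac TK\,\rho_K .
\end{equation}
To describe the exact constant, put
\[
Q(T,K):=\min\{n_1^2+\dots+n_K^2;\ n_i\in\mathbb{Z}_{\ge0},\
n_1+\dots+n_K=T\}.
\]
This is at least $T^2/K$, with equality if $K$ divides $T$. We prove that
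\begin{equation}\label{sharp}
\lim_{K\to\infty}\ \sup_{T\ge K}\
\Big|\frac{R(T,K)}{\sqrt{Q(T,K)}}-c\Big|=0,
\qquad c:=\lim_{m\to\infty}\frac{\rho_m}{\sqrt m}.
\end{equation}
The case $T=K$ shows that $c$ is the constant of the game without a budget.
The upper bounds in (\ref{universal}) and (\ref{sharp}) come from
mini-batching and standard arguments. The new part is the lower bounds, which
hold however the player times her switches.

Adaptive timing does matter at the next order, and without symmetry it matters
at the leading order. For $D=[-1,1]$ and $G=[-\alpha,\beta]$ with
$\alpha,\beta>0$, we show that
\begin{equation}\label{second}
R(T,K)=\frac{2\alpha\beta}{\alpha+\beta}\sqrt{\frac2\pi}\,
\frac{T}{\sqrt{K+\frac49\log K+O(1)}}+O\big((\alpha+\beta)K\big)
\end{equation}
with absolute implied constants. Thus the correct leading constant in
(\ref{old}) is $\sqrt{2/\pi}$, and over a long horizon adaptive timing is worth
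$\frac49\log K+O(1)$ switches. For $\alpha\neq\beta$ it reduces the regret of
mini-batching by the factor $2\sqrt{\alpha\beta}/(\alpha+\beta)$ or more.
Asymmetric sets $G$ in dimension $d\ge2$ are not treated here.

Section~2 contains two martingale inequalities which do not refer to the
game. Section~3 proves (\ref{universal}) and (\ref{sharp}) by embedding a
Rademacher tree in the play against an arbitrary strategy. Section~4 proves
(\ref{second}) and constructs the strategy which attains it. Section~5
applies the results to prediction with expert advice.

Several other works are related to ours. The constant $\sqrt{2/\pi}$ for the
game without a budget is due to Cover~\cite{Cover}, and Drenska and
Kohn~\cite{DK} described the corresponding constant for experts by a nonlinear
parabolic equation. Mini-batching against adaptive adversaries was studied by
Arora, Dekel and Tewari~\cite{ADT}. Qiao and Wu~\cite{QW} proved a lower bound
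of order $(\sum n_i^2)^{1/2}$ for experts when the block lengths $n_i$ are
imposed on the player. Switching budgets against oblivious adversaries lead to
different rates; see Altschuler and Talwar~\cite{AT} and Sherman and
Koren~\cite{SK}. An adversary who repeats his move until the player switches,
and the bound on the sum of the squared run lengths, are taken from
\cite{CYLK}. In the discretization of stochastic integrals,
Fukasawa~\cite{Fukasawa} bounded fourth-power increments of a martingale by
completing a square, as we do in Lemma~\ref{exit}, and showed that asymmetric
hitting times can outperform symmetric ones. The connection between the normal
distribution and the total variation of a martingale goes back to Mertens and
Zamir~\cite{MZ}.

\section{Martingale inequalities}
The first inequality concerns the quadratic variation which a martingale
spends in reaching the boundary of an interval.

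\begin{lem}\label{exit}
Let $(y_i)$ be a martingale with $y_0=0$, $|y_i|\le\lambda$ and
$\lim_i|y_i|=\lambda$ a.s. Put $\xi_i=y_i-y_{i-1}$ and $A=\sum_i\xi_i^2$. Then
$\E[A]=\lambda^2$ and $\mathrm{Var}[A]\le2\lambda^4$.
\end{lem}
{\it Proof: }
We have $\lambda^2=A+2\sum_iy_{i-1}\xi_i$, where the series has centered
orthogonal terms and converges in $L^2$. Hence $\E[A]=\lambda^2$ and
$\mathrm{Var}[A]=4\sum_i\E[y_{i-1}^2\xi_i^2]$. Since
\[
(y+\xi)^4-y^4-4y^3\xi=\xi^2\{(\xi+2y)^2+2y^2\}\ge2y^2\xi^2,
\]
we also have $\lambda^4\ge2\sum_i\E[y_{i-1}^2\xi_i^2]$. \eop

The second is a Khintchine-type inequality for martingales of prescribed total
variation.

\begin{thm}\label{khin}
There is an absolute constant $C$ such that, for all martingale differences
$\xi_1,\dots,\xi_K$ with $|\xi_1|+\dots+|\xi_K|$ equal a.s.\ to a constant $t$,
\[
\E\big[|\xi_1+\dots+\xi_K|\big]\ \ge\
\sqrt{\frac2\pi}\,\frac{t}{\sqrt{K+\frac49\log K+C}} .
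\]
\end{thm}

We use Burkholder's method of special functions; see \cite{Osekowski}. We
construct two such functions, the second of which is needed in Section~4. Let
$Z$ be a standard normal variable, $\gamma$ its density and
$\Psi(z)=\E[|z+Z|]$. Then $\Psi''=2\gamma$ and, as $z\to+\infty$,
\begin{equation}\label{mills}
\Psi(z)-z\sim2\gamma(z)/z^2,\qquad 1-\Psi'(z)\sim2\gamma(z)/z .
\end{equation}
In particular $\Psi(z)-|z|$ lies between two positive multiples of
$\gamma(z)/(1+z^2)$. For large $\kappa$, $w\in\mathbb{R}$ and $t>0$, define
\begin{gather*}
\chi(z)=-\tfrac{11}{18}(z^2-1)\gamma(z),\qquad
u^\pm_\kappa(z)=\Psi(z)+\kappa^{-1}\chi(z)\pm\kappa^{-2}\sech z,\\
F^\pm_\kappa(w,t)=\sigma u^\pm_\kappa(w/\sigma),\qquad \sigma=t/\sqrt\kappa .
\end{gather*}
Here $w$ stands for the position, $t$ for the remaining variation and $\kappa$
for an effective number of remaining steps. One step changes $\kappa$ to
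\[
\kappa'=\kappa-1-\frac4{9\kappa}\pm\kappa^{-5/4},
\]
with the same sign as in $F^\pm$. For either sign, fix a large $\kappa_0$ and
define an increasing sequence by $\kappa_j'=\kappa_{j-1}$. Summing the
increments gives first $\kappa_j=j+O(\log j)$ and then
\begin{equation}\label{kappa}
\kappa_j=j+\tfrac49\log j+O(1).
\end{equation}

By homogeneity it is enough to study one step from a point with $\sigma=1$.
Write $\epsilon=\kappa^{-1/2}$, so that this point is $(z,1/\epsilon)$, and put
\[
\Delta^\pm(s)=F^\pm_{\kappa'}(z+\epsilon s,\ 1/\epsilon-\epsilon|s|)
-F^\pm_\kappa(z,1/\epsilon).
\]
The new scale and the new normalized position are
\[
\sigma'=(1/\epsilon-\epsilon|s|)/\sqrt{\kappa'},\qquad
z'=(z+\epsilon s)/\sigma'.
\]
All error terms below refer to $\kappa\to\infty$ and are uniform in the stated
ranges of $z$ and $s$. The letter $\Lambda$ denotes a fixed power of
$\log\kappa$, which may change from line to line.

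\begin{lem}\label{expand}
For $|z|\le4\sqrt{\log\kappa}$ there is a number $x=x^\pm(z,\kappa)$ such that,
for $0<|s|\le2$ and $\delta=|s|-1+\frac23\epsilon z\sgn s$,
\begin{equation}\label{main}
\begin{split}
\frac{\Delta^\pm(s)-x\epsilon s}{\epsilon^2}
={}&\gamma(z)\big\{\delta^2\mp\kappa^{-5/4}
+O(\Lambda\epsilon(\delta^2+\epsilon^2))\big\}\\
&\mp\kappa^{-2}\sech z\,\big\{(|s|-\tfrac12)z\tanh z+O(1)\big\}.
\end{split}
\end{equation}
The second line is the contribution of the term $\pm\kappa^{-2}\sech z$, up to
a linear function of $s$. This contribution has the same form for all
$|z|\le\sqrt\kappa$.
\end{lem}
{\it Proof: }
Put $y=|s|-1$, $\mu=\mp\kappa^{-5/4}$ and $q=\sigma'^2-1$. Then
\[
q=\frac{(1-\epsilon^2|s|)^2}{1-\epsilon^2(1+\frac49\epsilon^2+\mu)}-1
=\epsilon^2(1-2|s|+\mu)+\epsilon^4(y^2+\tfrac49)+O(\epsilon^6).
\]
Let $P(w,v)=\sqrt v\,\Psi(w/\sqrt v)$ and $B(w,v)=\chi(w/\sqrt v)/\sqrt v$. The
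function $P$ solves $P_v=P_{ww}/2$. For $w=z+O(\epsilon)$ and
$v=1+O(\epsilon^2)$, the functions $P_{ww}$ and $B$ and their derivatives of
any fixed order are $O(\Lambda\gamma(z))$. By Taylor's formula, the
contribution of $\Psi$ to $\Delta^\pm(s)$ is
\begin{equation*}
\begin{split}
P(z+\epsilon s,1+q)-P(z,1)={}&\Psi'\epsilon s
+\Psi''\,\frac{\epsilon^2s^2+q}2
+\Psi'''\Big(\frac{\epsilon^3s^3}6+\frac{\epsilon sq}2\Big)\\
&+\Psi''''\Big(\frac{\epsilon^4s^4}{24}+\frac{\epsilon^2s^2q}4
+\frac{q^2}8\Big)+O(\Lambda\epsilon^5\gamma),
\end{split}
\end{equation*}
where all functions are evaluated at $z$. We have $\Psi'''=-2z\gamma$,
$\Psi''''=2(z^2-1)\gamma$ and
\begin{align*}
\epsilon^2s^2+q&=\epsilon^2(y^2+\mu)+\epsilon^4(y^2+\tfrac49)+O(\epsilon^6),\\
\frac{\epsilon^3s^3}6+\frac{\epsilon sq}2
&=\epsilon^3\Big(-\frac s3-\frac23y\sgn s+O(y^2)\Big)+O(\epsilon^5),\\
\frac{\epsilon^4s^4}{24}+\frac{\epsilon^2s^2q}4+\frac{q^2}8
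&=\epsilon^4\Big(-\frac1{12}+O(|y|)\Big)+O(\epsilon^6).
\end{align*}
Up to a linear function of $s$, this contribution is therefore
\[
\epsilon^2\gamma\Big\{y^2+\mu+\frac43\epsilon zy\sgn s
+\epsilon^2\Big(\frac49-\frac{z^2-1}6\Big)
+O\big(\Lambda(\epsilon y^2+\epsilon^2|y|+\epsilon^3)\big)\Big\}.
\]
Next, $\sigma'^2/\kappa'=\epsilon^2(1+O(\epsilon^2|y|+\epsilon^4))$ and
$B_v(z,1)=-(\chi+z\chi')/2$. So the contribution of $\chi$ is
\begin{equation*}
\begin{split}
&\frac{\sigma'^2}{\kappa'}B(z+\epsilon s,1+q)-\epsilon^2B(z,1)\\
&\qquad=\epsilon^3s\chi'+\frac{\epsilon^4}2(\chi''+z\chi'+\chi)
+O\big(\Lambda\gamma(\epsilon^4|y|+\epsilon^5)\big).
\end{split}
\end{equation*}
Here $\chi''+z\chi'+\chi=-2\chi$, and
\[
\frac49-\frac{z^2-1}6+\frac{11}{18}(z^2-1)=\frac49z^2 .
\]
The main terms thus add up to $\epsilon^2\gamma(\delta^2+\mu)$. Since
$|y|\le|\delta|+O(\Lambda\epsilon)$, this gives the first line of (\ref{main}).

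Finally, for $|z|\le1/\epsilon$ we have
$z'-z=\epsilon s+\epsilon^2z(|s|-\frac12)+O(\epsilon^3)=O(\epsilon)$ and
$\sigma'\kappa'^{-2}=\kappa^{-2}(1+O(\epsilon^2))$. The second line follows from
$\sech'=-\sech\cdot\tanh$ and $|\sech''|\le\sech$. \eop

If $|s|\ge3/4$, the last bracket in (\ref{main}) is positive outside a fixed
bounded set of $z$, and on that set $\sech z=O(\gamma(z))$. Consequently
\begin{equation}\label{sign}
\kappa^{-2}\sech z\,\big\{(|s|-\tfrac12)z\tanh z+O(1)\big\}
\ge-C\kappa^{-2}\gamma(z),\qquad \tfrac34\le|s|\le2 .
\end{equation}

\noindent{\it Proof of Theorem~\ref{khin}: }
We take the lower signs and first make $u^-_\kappa$ convex. The function
$\gamma(z)\cosh z$ decreases on $(0,\infty)$. So there is a unique
$\zeta=\zeta_\kappa>0$ with $\gamma(\zeta)\cosh\zeta=\zeta\kappa^{-2}$, and
$\zeta\sim2\sqrt{\log\kappa}$. On $[-\zeta,\zeta]$ we have
$\kappa^{-2}\sech z\le\gamma(z)/\zeta$, whence
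$(u_\kappa^-)''=(2+o(1))\gamma>0$. By (\ref{mills}),
\[
u^-_\kappa(\zeta)-\zeta\sim-\gamma(\zeta)/\zeta,\qquad
(u^-_\kappa)'(\zeta)-1\sim-\gamma(\zeta)/\zeta .
\]
Let $\tilde u_\kappa$ be equal to $u^-_\kappa$ on $[-\zeta,\zeta]$ and be
continued outside by its tangent lines. It is convex, and
$\tilde u_\kappa(z)<|z|$ for $|z|\ge\zeta$. Put
\[
L_\kappa(w,t)=\max\{|w|,\ \sigma\tilde u_\kappa(w/\sigma)\},\qquad
L_\kappa(w,0)=|w| .
\]
This function is continuous on $t\ge0$. We claim that for large $\kappa$ and
each $(w,t)$ there is $x$ with
\begin{equation}\label{step}
L_{\kappa'}(w+\xi,t-|\xi|)\ge L_\kappa(w,t)+x\xi\qquad
\text{for all }|\xi|\le t.
\end{equation}

If $L_\kappa(w,t)=|w|$, take $x=\sgn w$. Otherwise normalize to $\sigma=1$, so
that $\tilde u_\kappa(z)>|z|$. Then $|z|<\zeta$ and
\[
\kappa^{-2}\sech z<\Psi(z)-|z|+\kappa^{-1}\chi(z)\le C\gamma(z)/(1+z^2).
\]
Taking the geometric mean with the bound $\gamma(z)/\zeta$, we get
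\begin{equation}\label{small}
(1+|z|)\kappa^{-2}\sech z=O(\zeta^{-1/2}\gamma(z))=o(\gamma(z)).
\end{equation}
For $|s|\le2$ we have $z'=z+O(\epsilon)$, so (\ref{small}) implies
$|z'|\kappa'^{-2}\sech z'\le\gamma(z')$, that is, $|z'|\le\zeta_{\kappa'}$.
With $x$ from Lemma~\ref{expand}, the function
\[
J(s)=\sigma'\tilde u_{\kappa'}(z')-u^-_\kappa(z)-x\epsilon s
\]
therefore coincides with $\Delta^-(s)-x\epsilon s$ for $|s|\le2$. It is convex
on each of $(0,\kappa)$ and $(-\kappa,0)$, because
$(w,\sigma)\mapsto\sigma\tilde u_{\kappa'}(w/\sigma)$ is jointly convex. By
(\ref{main}) and (\ref{sign}), $J(s)\ge0$ for $3/4\le|s|\le5/4$, since
$\kappa^{-5/4}$ dominates both $\Lambda\epsilon^3$ and $\kappa^{-2}$. By
(\ref{main}) and (\ref{small}),
\[
J(\pm1)=o(\epsilon^2\gamma(z)),\qquad
J(s)=\big(\tfrac1{16}+o(1)\big)\epsilon^2\gamma(z)\quad
\text{for }|s|\in\{\tfrac34,\tfrac54\}.
\]
Convexity now gives $J\ge0$ on both intervals, and (\ref{step}) follows by
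continuity.

By (\ref{step}), the process
$L_{\kappa_{K-i}}(\xi_1+\dots+\xi_i,\ t-|\xi_1|-\dots-|\xi_i|)$, $0\le i\le K$,
is a submartingale. Its final value is $|\xi_1+\dots+\xi_K|$. Its initial value
is at least $\sqrt{2/\pi}\,t/\sqrt{\kappa_K}$, because $\Psi(0)=\sqrt{2/\pi}$
and $\chi(0)>1/\kappa_K$. It remains to use (\ref{kappa}). \eop

\section{Optimality of mini-batching for symmetric gains}
In this section $G=-G$, and hence $0\in G$. Define $v_0=\varphi$ and
\[
v_j(w)=\max_{\theta\in G}\tfrac12\{v_{j-1}(w+\theta)+v_{j-1}(w-\theta)\},
\]
so that $\rho_m=v_m(0)$. Each $v_j$ is convex and has Lipschitz constant at
most $\max_{x\in D}|x|$. By convexity, $0=\rho_0\le\rho_1\le\cdots$. An
adversary who plays $r_t\theta_t$ for $K$ rounds and then plays $0$ shows that
\begin{equation}\label{trivial}
R(T,K)\ge\rho_K .
\end{equation}
We write $Q=Q(T,K)$ and $h=\lfloor T/K\rfloor\ge1$. Every integer $n$ satisfies
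$n^2\ge(2h+1)n-h(h+1)$, with equality for $n\in\{h,h+1\}$. Hence $Q$ is attained
by lengths in $\{h,h+1\}$, we have $Q\ge Kh^2$, and
\begin{equation}\label{Q}
Q(T,K+m-1)\ge Q-(m-1)h(h+1)\ge(1-2m/K)Q .
\end{equation}

\begin{thm}\label{lower}
The inequalities (\ref{universal}) hold. Moreover, for $1\le m\le K$,
\begin{equation}\label{fine}
R(T,K)\ge\big(1-5m^{-1/3}-5\sqrt{m/K}\big)\sqrt{Q/m}\ \rho_m .
\end{equation}
\end{thm}

The adversary would like to play each $r_j\theta_j$ for $\lambda$ consecutive
rounds. The player, however, could switch as soon as she sees the sign. The
next lemma produces the same displacement $\lambda r_j\theta_j$ as the exit
value of a martingale from which she cannot profit.

\begin{lem}\label{embed}
Let $\lambda$ and $m$ be positive integers and let $Q'=Q(T,K+m-1)$. If
$Q'>m\lambda^2$, then
\[
R(T,K)\ge(1-2p)\lambda\rho_m,\qquad
p=\min\Big\{\frac{m\lambda^2}{Q'},\ \frac{2m\lambda^4}{(Q'-m\lambda^2)^2}\Big\}.
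\]
\end{lem}
{\it Proof: }
Fix a strategy of the player and extend it beyond round $T$ without further
switches. Let $\theta_1,\dots,\theta_m$ attain $\rho_m$, and put $\theta_j=0$
for $j>m$. We construct an infinite random sequence of moves. It is divided
into stages $j=1,2,\dots$, and each stage is divided into runs. Stage $j$ uses
the vector $\theta_j=\theta_j(r_1,\dots,r_{j-1})$ and an integer counter $y$
which starts at $0$.

Suppose that $t$ rounds have been played when a run begins. Let $a$ be the
least $s\ge1$ such that, if the next $s$ moves are all $\theta_j$, then
\[
y+s=\lambda,\qquad\text{or}\qquad t+s=T,\qquad\text{or}\qquad
x_{t+s+1}\ne x_{t+s}.
\]
Define $b$ in the same way, with the moves $-\theta_j$ and with
$y-s=-\lambda$ as the first condition. Both numbers are determined by the past.
With probability $b/(a+b)$ the run consists of $a$ moves $\theta_j$, and the
counter changes by $\xi=a$. Otherwise it consists of $b$ moves $-\theta_j$, and
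$\xi=-b$. The stage ends when $|y|=\lambda$, and we then set $r_j=y/\lambda$.
The counter is a bounded martingale with $|\xi|\ge1$. So each stage ends a.s.,
and $r_j$ is a fair sign given all earlier stages.

Let $W_i$ be the sum of all moves in the first $i$ runs. This is a martingale.
Let $\tau\le T$ be the index of the run which ends at round $T$, and $\eta$ the
index of the run which ends stage $m$. During a run the action of the player is
constant, and it is known when the run begins. Her expected gain in the first
$T$ rounds is thus $0$, and her expected regret is
\[
\E[\varphi(W_\tau)]\ge\E[\varphi(W_{\tau\wedge\eta})]
\ge\E[\varphi(W_\eta)]-\E[\varphi(W_\eta-W_\tau)1_{\{\tau<\eta\}}],
\]
by the convexity and subadditivity of $\varphi$. The first term on the right is
$\lambda\rho_m$.

On $\{\tau<\eta\}$, let $j\le m$ be the stage of run $\tau+1$, and $y$ the
counter at the start of that run. Then
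\[
W_\eta-W_\tau=(\lambda r_j-y)\theta_j+\lambda\sum_{j<l\le m}r_l\theta_l .
\]
Given the first $\tau$ runs, $\lambda r_j-y$ has mean $0$ and mean absolute
value $(\lambda^2-y^2)/\lambda\le\lambda$. The conditional expectation of
$\varphi(W_\eta-W_\tau)$ is therefore at most
$\lambda\rho_1+\lambda\rho_{m-j}\le2\lambda\rho_m$.

It remains to show that $\PP[\tau<\eta]\le p$. On this event, each of the first
$\tau-1$ runs ends with a switch or completes one of the first $m-1$ stages.
So $\tau\le K+m-1$. The lengths $|\xi_1|,\dots,|\xi_\tau|$ add up to $T$, and
hence $A_1+\dots+A_m\ge Q'$, where $A_j$ is the sum of $\xi_i^2$ over stage
$j$. By Lemma~\ref{exit}, the variables $A_j-\lambda^2$ are martingale
differences with variance at most $2\lambda^4$. The inequalities of Markov and
Chebyshev give the two bounds in $p$. \eop

The upper bounds rest on minimax duality, as in Abernethy, Agarwal, Bartlett
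and Rakhlin~\cite{AABR}. Given block lengths $n_1,\dots,n_K\ge1$ with sum $T$,
put $U_K=\varphi$ and
\[
U_{i-1}(w)=\sup\ \E\big[U_i\big(w+n_i(g-\E[g])\big)\big],
\]
where the supremum is over the laws of $G$-valued random vectors $g$.

\begin{lem}\label{batch}
There is a strategy which is constant on each block and has regret at most
$U_0(0)$.
\end{lem}
{\it Proof: }
By induction, $U_i$ is convex and $U_i(w+z)\le U_i(w)+\varphi(z)$. The minimax
theorem gives
\begin{equation*}
\begin{split}
\min_{x\in D}\max_{g\in G}\{U_i(w+n_ig)-n_i\langle x,g\rangle\}
&=\sup\{\E[U_i(w+n_ig)]-n_i\varphi(\E[g])\}\\
&\le U_{i-1}(w).
\end{split}
\end{equation*}
In block $i$ play a minimizer, with $w$ the sum of the earlier moves. The
average move in a block belongs to $G$, so the inequalities telescope. \eop

\noindent{\it Proof of Theorem~\ref{lower}: }
Let $g'$ be an independent copy of $g$. Then $(g-g')/2$ is symmetric and
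$G$-valued, and $\E[U(w+g-\E[g])]\le\E[U(w+g-g')]$ for convex $U$. When all
$n_i=1$, induction gives $U_{K-j}(w)\le2v_j(w/2)$, which yields the known bound
$R(K,K)\le2\rho_K$. The sum of at most $\lceil T/K\rceil$ moves lies in
$\lceil T/K\rceil G$. Hence
\[
R(T,K)\le\lceil T/K\rceil R(K,K)\le4(T/K)\rho_K .
\]

If $T/K\le6$, the lower bound in (\ref{universal}) follows from
(\ref{trivial}). Otherwise take $m=K$ and $\lambda=\lceil T/(5K)\rceil$ in
Lemma~\ref{embed}. Then $x=\lambda K/T$ lies in $[1/5,11/30]$, and
$Q'\ge T^2/(2K)$ gives $m\lambda^2/Q'\le2x^2<1$. So
$R(T,K)\ge(x-4x^3)(T/K)\rho_K$. The concave function $x-4x^3$ exceeds $1/6$ at
both ends of this interval.

For (\ref{fine}) we may assume that the factor in parentheses is positive. Put
$\epsilon=m^{-1/3}+4m/K$ and
$\lambda=\lfloor\sqrt{(1-\epsilon)Q/m}\rfloor$. Since $Q\ge K$,
\[
\lambda\ge\big(1-\epsilon-\sqrt{m/K}\big)\sqrt{Q/m}
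\ge\big(1-m^{-1/3}-5\sqrt{m/K}\big)\sqrt{Q/m}>0 .
\]
By (\ref{Q}), $Q'-m\lambda^2\ge m^{-1/3}Q$, so that $p\le2m^{-1/3}$. Now apply
Lemma~\ref{embed}. \eop

\begin{thm}\label{limit}
The limit $c=\lim_m\rho_m/\sqrt m$ exists and (\ref{sharp}) holds. The constant
$c$ is attained asymptotically by strategies with fixed blocks of lengths $h$
and $h+1$.
\end{thm}
{\it Proof: }
The upper bound is a form of Peng's central limit theorem~\cite{Peng}. We prove
it by smoothing the discrete value function, a device used by
Krylov~\cite{Krylov}. The constants $C$ in this proof depend only on $D$, $G$
and $d$.

Take $n_i\in\{h,h+1\}$ with sum $T$. Then $\sum n_i^2=Q$ and $n_i^2\le4Q/K$.
Fix $m$ and put $\lambda^2=Q/m+4Q/K$. Collect consecutive blocks into groups,
closing a group as soon as its sum of $n_i^2$ reaches $Q/m$. After adding empty
groups if necessary, we have $m$ groups, each with $\sum n_i^2\le\lambda^2$.

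Let $\delta=m^{1/3}$ and $f_j(w)=\lambda\E[v_j(w/\lambda+\delta Z)]$, where $Z$
is standard normal in $\mathbb{R}^d$. These functions are smooth and convex,
and their third derivatives are bounded by $C/(\lambda\delta)^2$. They satisfy
$f_0\ge\varphi$, $f_m(0)\le\lambda(\rho_m+C\delta)$ and
\[
f_j(w)\ge\tfrac12\{f_{j-1}(w+\lambda\theta)+f_{j-1}(w-\lambda\theta)\},
\qquad\theta\in G.
\]
Put $H=\nabla^2f_{j-1}(w)\ge0$ and
$\Gamma=\max_{\theta\in G}\langle\theta,H\theta\rangle$. Taylor's formula gives
\[
f_j(w)\ge f_{j-1}(w)+\tfrac12\lambda^2\Gamma-C\lambda/\delta^2 .
\]
Now let $(g_i)$ be any $G$-valued process, and let $M$ be the sum of
$n_i(g_i-\E[g_i|g_1,\dots,g_{i-1}])$ over one group. Given the earlier groups,
$M$ has mean $0$ and $\E[\langle M,HM\rangle]\le\lambda^2\Gamma$. Also
$\E[|M|^3]\le C\lambda^3$ by Burkholder's inequality. Thus, conditionally,
\[
\E[f_{j-1}(w+M)]\le f_{j-1}(w)+\tfrac12\lambda^2\Gamma+C\lambda/\delta^2
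\le f_j(w)+2C\lambda/\delta^2 .
\]
Iterating over the groups and taking the supremum over $(g_i)$, we obtain
$U_0(0)\le\lambda(\rho_m+Cm^{1/3})$. By Lemma~\ref{batch},
\[
\limsup_{K\to\infty}\ \sup_{T\ge K}\frac{R(T,K)}{\sqrt{Q(T,K)}}
\le\frac{\rho_m}{\sqrt m}+Cm^{-1/6}\qquad\text{for every }m.
\]
By (\ref{trivial}) with $T=K$, the left side is at least
$\limsup_K\rho_K/\sqrt K$. So $c$ exists and the left side equals $c$. The
matching lower bound is (\ref{fine}) with $m=\lfloor\sqrt K\rfloor$. \eop

\section{The one-dimensional game}
Here $D=[-1,1]$ and $G=[-\alpha,\beta]$ with $\alpha,\beta>0$, so that
$\varphi(w)=|w|$. Put
\[
\ell=\frac{\alpha\beta}{\alpha+\beta}T,\qquad\text{so that}\qquad
\frac\ell\beta+\frac\ell\alpha=T .
\]
We denote by $P$ and $N$ the running sums of the positive and negative parts
of the moves, and write $W=P-N$. The two theorems of this section together give
(\ref{second}).

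\subsection{The lower bound}
\begin{thm}\label{low1}
There is an absolute constant $C$ such that, for all $T\ge K\ge1$,
\[
R(T,K)\ge\sqrt{\frac2\pi}\,\frac{2\ell}{\sqrt{K+\frac49\log K+C}} .
\]
\end{thm}
{\it Proof: }
Fix a strategy of the player. As long as $P,N<\ell$, the adversary plays in
runs. An upward run repeats the move $\beta$ until the player switches or $P$
reaches $\ell$; its last move is shortened if $P$ would otherwise exceed
$\ell$. A downward run is defined likewise with $-\alpha$ and $N$. If the two
possible runs would change $W$ by $a$ and $-b$, he chooses them with
probabilities $b/(a+b)$ and $a/(a+b)$. Once $\max(P,N)=\ell$, he plays $0$.

At most one move is shortened, so the runs take
$\lceil P/\beta+N/\alpha\rceil\le T$ rounds. There are at most $K$ runs, and
their displacements are martingale differences. As in Lemma~\ref{embed}, the
expected regret is $\E[|W|]$, evaluated at the end of the game. At that time
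$|W|=2\ell-(P+N)$. Append one more increment $r|W|$, where $r$ is an
independent fair sign. This makes the total variation exactly $2\ell$ and does
not change the expected absolute value. Theorem~\ref{khin} with $K+1$ steps
completes the proof. \eop

\subsection{Switching at skewed hitting times}
We first let the player follow a continuous path. A $1$-step rule holds a fixed
action $x\in[-1,1]$. A $k$-step rule holds $x$ until the path has moved by $a$
or $-b$, where $a,b\in(0,\infty]$, and then starts a $(k-1)$-step rule which may
depend on the side that was hit. Let $V_k(w,t)$ be the infimum over $k$-step
rules of
\[
\sup_W\Big\{|W_{\mathrm{end}}|-\int x\,\mathrm{d}W\Big\},
\]
where $W$ ranges over the continuous piecewise linear paths from $w$ with total
variation at most $t$. Clearly $V_k(w,t)\ge|w|$, with equality if $|w|\ge t$.
For $|w|<t$, the action $x=w/t$ gives $V_1(w,t)\le t$. The next lemma is one
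direction of the recursion of the fugal game~\cite{CYLK}, in the form that we
need.

\begin{lem}\label{rec}
For $k\ge2$ and $0<a,b\le t$,
\[
V_k(w,t)\le\frac{b\,V_{k-1}(w+a,t-a)+a\,V_{k-1}(w-b,t-b)}{a+b}.
\]
\end{lem}
{\it Proof: }
Take $c_+>V_{k-1}(w+a,t-a)$ and $c_->V_{k-1}(w-b,t-b)$, with continuation rules
which guarantee these values. Define $c_0$ and $x$ by $c_+=c_0+xa$ and
$c_-=c_0-xb$. By convexity, $c_0+x\xi\ge|w+\xi|$ for $\xi\in[-b,a]$. If
$|x|\le1$, the rule $(x,a,b)$ therefore guarantees $c_0$, whether or not a
threshold is hit. If $x>1$, then $c_0-b>c_-\ge|w-b|$, so that
$c_0+\xi\ge|w+\xi|$ for all $\xi\ge-b$. In this case the rule $(1,\infty,b)$
guarantees $c_0$. The case $x<-1$ is symmetric. \eop

The thresholds which attain the logarithmic term are
\begin{equation}\label{scheme}
a=\frac{t-\frac23w}{\kappa},\qquad b=\frac{t+\frac23w}{\kappa}.
\end{equation}
The player thus reacts sooner to a move away from the origin than to a move
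towards it.

\begin{thm}\label{up1}
There is an absolute constant $C$ such that, for all $T\ge K\ge C$,
\[
R(T,K)\le\sqrt{\frac2\pi}\,\frac{2\ell}{\sqrt{K+\frac49\log K-C}}
+2\max(\alpha,\beta)K .
\]
\end{thm}
{\it Proof: }
We use the notation of Section~2 with the upper signs. Observe that
\begin{equation}\label{far}
(1+z^2)\gamma(z)=o(\kappa^{-3}\sech z)\qquad\text{for }|z|\ge3\sqrt{\log\kappa}.
\end{equation}
For smaller $|z|$ we have $\kappa^{-1}|\chi(z)|<\Psi(z)-|z|$. Hence
$u^+_\kappa(z)>|z|$ for all $z$ when $\kappa$ is large. We show by induction
that, for a suitable integer $k_0$,
\begin{equation}\label{ind}
V_{k_0+j}(w,t)\le F^+_{\kappa_j}(w,t),\qquad j\ge0,\ t>0.
\end{equation}
This is clear for $|w|\ge t$, so let $|w|<t$.

Lemma~\ref{rec} with $a=b=t/k$ gives, by induction on $k$,
\[
V_k(w,t)\le\E\big[|w+t(r_1+\dots+r_k)/k|\big]\le|w|+t/\sqrt k .
\]
By compactness and homogeneity, $F^+_{\kappa_0}(w,t)-|w|$ is at least a fixed
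positive multiple of $t$ for $|w|\le t$. So (\ref{ind}) holds for $j=0$ if
$k_0$ is large enough.

For the inductive step put $\kappa=\kappa_j$ and normalize to $\sigma=1$, so
that $|z|<\sqrt\kappa$. By Lemma~\ref{rec} it suffices to find $0<a,b\le t$ with
\begin{equation}\label{goal}
b\,\Delta^+(a/\epsilon)+a\,\Delta^+(-b/\epsilon)\le0 .
\end{equation}
Linear functions of $s$ cancel in this expression. If
$|z|\le4\sqrt{\log\kappa}$, take the thresholds (\ref{scheme}). Then $\delta=0$
for both $s=a/\epsilon$ and $s=-b/\epsilon$, and (\ref{main}) and (\ref{sign})
give
\[
\Delta^+(s)-x\epsilon s\le\epsilon^2\gamma(z)
\{-\kappa^{-5/4}+O(\Lambda\kappa^{-3/2})\}<0 .
\]
If $|z|>4\sqrt{\log\kappa}$, take $a=b=\epsilon$. We have
$u^+_\kappa(z)=|z|+\kappa^{-2}\sech z+O((1+z^2)\gamma(z))$. The term $|z|$
contributes a linear function of $s$, because the position keeps its sign. By
(\ref{far}) and the last assertion of Lemma~\ref{expand},
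\[
\Delta^+(1)+\Delta^+(-1)=-\kappa^{-3}\sech z\,\{z\tanh z+O(1)\}<0 .
\]
This proves (\ref{goal}) and hence (\ref{ind}). Since
$u^+_\kappa(0)=\sqrt{2/\pi}+O(1/\kappa)$, we conclude from (\ref{kappa}) that
\[
V_{K-1}(0,2\ell)\le\sqrt{\frac2\pi}\,\frac{2\ell}{\sqrt{K+\frac49\log K-C}} .
\]

We return to the discrete game and interpolate $P$ and $N$ linearly in time.
Follow a nearly optimal $(K-1)$-step rule for $(0,2\ell)$ until
$\max(P,N)=\ell$ or the game ends. Up to that time the total variation of $W$
is at most $2\ell$. Suppose that $P$ reaches $\ell$. Since
$P/\beta+N/\alpha\le T$, we have $N\le\ell\le P$ from then on. Holding $x=1$
until the end therefore leaves $|W|-\int x\,\mathrm{d}W$ unchanged. If $N$
reaches $\ell$, hold $x=-1$ instead. This procedure makes at most $K-1$ changes
of action.

In round $t$, play the action which the procedure holds immediately after time
$t-1$. This strategy makes fewer than $K$ switches. Its gain differs from
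$\int x\,\mathrm{d}W$ only in rounds during which the procedure changes its
action, and by at most $2\max(\alpha,\beta)$ in each of them. \eop

\begin{rem}\upshape
Let $K$ divide $T$, and let $T/K^{5/2}\to\infty$, so that the last term of
(\ref{second}) is negligible. For $\alpha=\beta=1$, the best regret with equal
blocks is
\[
\frac TK\,\E[|r_1+\dots+r_K|]=\sqrt{\frac2\pi}\,\frac T{\sqrt{K+O(1)}}
\]
by Cover~\cite{Cover}. Mini-batching thus needs $\frac49\log K+O(1)$ additional
switches to match (\ref{scheme}). For general $\alpha,\beta$, let the adversary
repeat in each block an independent mean-zero move from $\{-\alpha,\beta\}$.
This forces regret $(1+o(1))\sqrt{2\alpha\beta/\pi}\,T/\sqrt K$ on
mini-batching. The ratio of this quantity to $R(T,K)$ tends to
$(\alpha+\beta)/(2\sqrt{\alpha\beta})$, which can be arbitrarily large. The
optimality of mini-batching therefore fails without symmetry, even up to a
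universal factor.
\end{rem}

\section{Prediction with expert advice}
Suppose that the player distributes a unit weight over $d$ experts whose gains
lie in $[0,1]$, and may rebalance fewer than $K$ times. Adding the same number
to all gains does not change the regret. So we may take $D$ to be the
probability simplex and $G=[-\frac12,\frac12]^d$. For fixed $d$,
Theorem~\ref{limit} shows that the asymptotic constant of the unrestricted game
carries over to the game with a budget. Since (\ref{fine}) does not involve the
dimension, we can also let $d$ grow.

\begin{thm}
As $d\to\infty$ and $K/\log d\to\infty$, uniformly in $T\ge K$,
\[
R(T,K)=(1+o(1))\sqrt{\tfrac12\,Q(T,K)\log d}.
\]
This is attained by exponential weights with fixed blocks of lengths $h$ and
$h+1$.
\end{thm}
{\it Proof: }
Update the exponential weights, with learning rate $\nu$, at the end of each
block. The usual argument with Hoeffding's lemma \cite[Theorem~2.2]{CBL} bounds
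the regret by $(\log d)/\nu+\nu\sum n_i^2/8$. The best $\nu$ gives
$\sqrt{Q(\log d)/2}$.

For the lower bound take $m=\lfloor\sqrt{K\log d}\rfloor$, so that
$m/\log d\to\infty$ and $m/K\to0$. Choosing the $\theta_j$ independently and
uniformly from the vertices of $G$ shows that
$\rho_m\ge\frac12\E[\max_{i\le d}S^i_m]$, where the $S^i$ are independent simple
random walks. By Cram\'er's theorem on moderate deviations,
$\log\PP[S^1_m\ge x\sqrt m]\sim-x^2/2$ when $x\to\infty$ and $x=o(\sqrt m)$.
Hence, for each fixed $u\in(0,1)$, the maximum is at least $\sqrt{2um\log d}$
with probability tending to $1$. Its negative part has expectation at most
$\sqrt m$. Thus $\rho_m\ge(1-o(1))\sqrt{m(\log d)/2}$, and (\ref{fine}) gives
the result. \eop

\end{document}
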